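\documentclass[11pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\ein}{\varepsilon_{\mathsf{in}}}
\newcommand{\di}{\nabla\cdot}
\newcommand{\Tm}{T_{\max}}
\newcommand{\intO}{\int_\Omega}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\hu}{\widehat u}
\newcommand{\hv}{\widehat v}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]

\title{\bf\Large A short proof of the fast signal diffusion limit and its
convergence rates in a competitive chemotaxis system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
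\maketitle

\begin{abstract}
We consider a planar chemotaxis system for two competing prey and one predator,
in which the predator's signal relaxes on a time scale $\eps$. Reisch, Tran and
Yang justified the limit $\eps\to0$ by bootstrap, maximal regularity and
compactness arguments, and then estimated its rate. We give a direct proof in
three steps. First, a single $L^4$-estimate bounds the solutions for all
$\eps\ge0$. Second, a linear combination of the predator density, its signal and
the Laplacian of that signal solves a heat equation with a source of order
$\eps$. This determines the distance to the critical manifold in the maximum
norm. Third, a Gr\"onwall argument yields the convergence and its rate together.
Our rates imply the earlier ones and need only continuous initial densities. We
also determine the data for which the higher regularity asserted in the earlier
theorem holds up to the initial time.
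\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Food chain chemotaxis model}

Many organisms steer by the chemical traces of others, and models of
Keller--Segel type describe this by a drift along the gradient of a signal. In
the plane, quadratic damping of the population rules out blow-up in the basic
model \cite{OTYM}. This paper concerns a food chain with such damping, in which
two competing prey avoid the signal of a predator and the predator follows the
signals of the prey. Its parabolic-elliptic form was studied numerically in
\cite{BOSV} and analytically in \cite{ABOV}. The version with a relaxation time
is due to Reisch, Tran and Yang \cite{RTY}.

Let $\Omega\subset\mathbb R^2$ be a bounded domain with smooth boundary $\Gamma$
and outer normal $\nu$. For $\eps\ge0$, the densities
$u^\eps=(u_1^\eps,u_2^\eps,u_3^\eps)$ and the signals
$v^\eps=(v_1^\eps,v_2^\eps,v_3^\eps)$ satisfy in $\Omega\times(0,\infty)$
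\begin{equation}\label{Sys}
\left\{\begin{aligned}
\partial_tu_i^\eps-d_i\Delta u_i^\eps-\di(u_i^\eps\nabla w_i^\eps)
  &=f_i(u^\eps), && i=1,2,3,\\
-\lambda_j\Delta v_j^\eps+\mu_jv_j^\eps&=u_j^\eps, && j=1,2,\\
\eps\partial_tv_3^\eps-\lambda_3\Delta v_3^\eps+\mu_3v_3^\eps&=u_3^\eps,
\end{aligned}\right.
\end{equation}
together with
\begin{equation}\label{BC}
\partial_\nu u_i^\eps=\partial_\nu v_i^\eps=0\ \text{ on }\Gamma,\qquad
u_i^\eps(0)=u_{i0},\qquad v_3^\eps(0)=v_{30}.
\end{equation}
The last condition is dropped when $\eps=0$. The index $3$ refers to the
predator, and the drift potentials are
\[
w_1^\eps=\chi_1v_3^\eps,\qquad w_2^\eps=\chi_2v_3^\eps,\qquad
w_3^\eps=-\chi_{31}v_1^\eps-\chi_{32}v_2^\eps .
\]
The kinetics are
\begin{align*}
f_j(u)&=\alpha_ju_j(1-u_j-\beta_ju_{3-j})-\frac{m_ju_ju_3}{\eta_j+u_j},
\qquad j=1,2,\\
f_3(u)&=\Big(\frac{\gamma_1m_1u_1}{\eta_1+u_1}
 +\frac{\gamma_2m_2u_2}{\eta_2+u_2}-k\Big)u_3-lu_3^2 .
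\end{align*}
All coefficients are positive constants. We have normalised the production
rates $\zeta_i$ of \cite{RTY} to $1$, by replacing $v_i$ with $v_i/\zeta_i$. Of
the kinetics we use only that they are smooth on $[0,\infty)^3$ and that, on
this set and for some $a,b>0$,
\begin{equation}\label{Kin}
f_i(u)=0\ \text{ if }u_i=0,\qquad f_i(u)\le au_i-bu_i^2 .
\end{equation}

\subsection{Fast signal diffusion limit}

The parameter $\eps$ is small when the signals diffuse much faster than the
species. The \emph{fast signal diffusion limit} is the statement that
$(u^\eps,v^\eps)$ then approaches the solution $(\overline u,\overline v)$ of
\eqref{Sys}--\eqref{BC} with $\eps=0$, in which all signal equations are
elliptic.

For the Keller--Segel system with small data, such limits were established by
Biler and Brandolese \cite{BB} in the whole plane, by comparing Duhamel
formulas, and by Mizukami \cite{Miz} in bounded domains. Wang, Winkler and Xiang
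\cite{WWX} gave a conditional result for systems coupled to a fluid. For
\eqref{Sys}, the limit and its rates were obtained for large data in \cite{RTY}.
Bui, Huynh, Tang and Tran \cite{BHTT} later treated indirect signalling along
similar lines, with compactness first and rates afterwards.

\medskip
\noindent{\bf Initial layer effect and critical manifold}: The limit solution
lies on the critical manifold
$\{\lambda_3\Delta v_3-\mu_3v_3+u_3=0\}$, while the data in general do not. We
measure the distance to this manifold by
\begin{equation}\label{Defz}
z^\eps:=\lambda_3\Delta v_3^\eps-\mu_3v_3^\eps+u_3^\eps,\qquad
z_0:=\lambda_3\Delta v_{30}-\mu_3v_{30}+u_{30},\qquad
\ein:=\|z_0\|_{L^2(\Omega)} .
\end{equation}
If $z_0\ne0$, an initial layer forms. In the whole space, such layers were
analysed by Kurokiba and Ogawa \cite{KO} and, for fractional diffusion and small
data, by de Andrade and Planas \cite{AP}, who identify the layer with a fast
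heat flow of the initial mismatch.

\subsection{Main goal and organisation}

{\bf Main goal and challenges}: Our aim is a simpler proof of the main result
\cite[Theorem 2.2]{RTY}. The same argument gives the other three theorems of
that paper.

The proof in \cite{RTY} treats global existence and uniform bounds separately.
Each starts from an $L^p$-estimate with $p$ close to $1$ and iterates a feedback
between prey and predator. The limit is then extracted with the Aubin--Lions
lemma and a weak-to-strong convergence argument, and identified through the
theory of \cite{ABOV}. The rates require a further family of energies. We use no
iteration, no compactness and no prior knowledge of the limit system. Our bounds
and rates rest on the gradient estimate for the heat semigroup, elliptic
regularity, and the inequalities of Ladyzhenskaya and Gr\"onwall. Parabolic
$L^q$ theory serves only to show that solutions are classical and to prove the
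$W^{2,1}_q$-regularity. The regularity assertions of \cite[Theorem 2.2]{RTY}
need a correction at $t=0$, which is explained in Remark~\ref{Rem.Reg}.

Two ingredients have precedents. The Gr\"onwall argument of Lemma~\ref{Lem.L4}
is known for planar logistic models; see Jin and Xiang \cite[Lemma 3.2]{JX},
where it is applied to the $L^2$-norm. The function $y$ in \eqref{Defy} is, up
to a term of order zero, the linear part of the comparison function that Jiang
\cite{Jiang} introduced to prove boundedness for a fixed relaxation time. Here
it is used to control the singular limit.

\medskip
\noindent{\bf Organisation}: Section~\ref{Sec.Main} contains the statements.
Global existence is proved in Section~\ref{Sec.Glob}, the limit in
Section~\ref{Sec.Lim}, and the rates in Section~\ref{Sec.Rate}.
Section~\ref{Sec.Com} mentions two extensions. The appendices state the linear
results that we quote and give the routine proof of local solvability.

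\medskip
\noindent{\bf Notations}: We set $Q_T=\Omega\times(0,T)$, and $\|\cdot\|_q$ is
the norm of $L^q(\Omega)$. The operator $A_i=-\lambda_i\Delta+\mu_i$ carries
Neumann conditions, and $S_i(t)=e^{-tA_i}$. We fix an orthonormal basis $(e_n)$
of $L^2(\Omega)$ consisting of Neumann eigenfunctions of $\Delta$. Constants $C$
and $C_T$ never depend on $\eps$. They may depend on $\Omega$, the coefficients,
the exponent $q$ and, unless stated otherwise, on the data only through a bound
for $\sum_i\|u_{i0}\|_\infty+\|v_{30}\|_{C^2(\Ob)}$. Constants $C_T$ may also
depend on $T\in(0,\infty)$.

\section{Main results and key ideas}\label{Sec.Main}

Throughout, the data are those of \cite{RTY}.

\begin{assumption}\label{Ass}
The functions $u_{10},u_{20},u_{30}\in C(\Ob)$ and $v_{30}\in C^2(\Ob)$ are
non-negative, and $\partial_\nu v_{30}=0$ on $\Gamma$.
\end{assumption}

Global existence and uniform bounds come from the same two steps, which include
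the case $\eps=0$.
\begin{itemize}
\item \emph{Energy estimate}: The damping in \eqref{Kin} bounds $u^\eps$, and
hence $\Delta w_i^\eps$, in $L^2(Q_T)$. In the plane,
$\|\Delta w_i^\eps\|_2^2$ is a Gr\"onwall coefficient for $\intO(u_i^\eps)^4$.
\item \emph{Smoothing effect}: As the exponent $4$ exceeds the dimension,
Duhamel's formula then bounds $\nabla v^\eps$ and $u^\eps$ in $L^\infty(Q_T)$.
\end{itemize}

\begin{theorem}[Global existence of classical solution]\label{Thm.Glob}
For every $\eps\ge0$, Problem \eqref{Sys}--\eqref{BC} has exactly one global
classical solution, and
\begin{equation}\label{Bound1}
\sup_{\eps\ge0}\sum_{i=1}^3\Big(\|u_i^\eps\|_{L^\infty(Q_T)}
+\|v_i^\eps\|_{L^\infty(0,T;W^{1,\infty}(\Omega))}\Big)\le C_T .
\end{equation}
\end{theorem}

For the limit, we estimate the distance to the critical manifold first and
deduce the convergence from it.
\begin{itemize}
\item \emph{Cancellation}: With $\theta=\eps d_3/\lambda_3$, the function
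$(1-\theta)z^\eps+\theta u_3^\eps$ solves the signal equation with a source of
order $\eps$. The term $\Delta u_3^\eps$ drops out of this source, so
\eqref{Bound1} suffices to estimate it.
\item \emph{Passing to the limit}: Since
$v_3^\eps=A_3^{-1}(u_3^\eps-z^\eps)$, the system with $\eps>0$ is the limit
system with the small forcing $z^\eps$. We subtract the two Duhamel formulas.
\end{itemize}

\begin{theorem}[Fast signal diffusion limit]\label{Thm.Lim}
Let $T>0$ and $i\in\{1,2,3\}$.
\begin{itemize}
\item[a)] In addition to \eqref{Bound1}, for every $1\le q<\infty$,
\[
\sup_{\eps\ge0}\Big(\|u_i^\eps\|_{L^2(0,T;H^1(\Omega))}
+\|v_i^\eps\|_{L^\infty(0,T;W^{2,q}(\Omega))}
+\|\Delta v_i^\eps\|_{L^\infty(Q_T)}\Big)\le C_T .
\]
\item[b)] As $\eps\to0$, $u_i^\eps\to\overline u_i$ uniformly on $Q_T$, and
$v_i^\eps\to\overline v_i$ in $L^q(0,T;W^{2,q}(\Omega))$ for every
$1\le q<\infty$. Here $(\overline u,\overline v)$ is the unique classical
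solution for $\eps=0$.
\item[c)] Let $4<q<\infty$ and $0<\tau<T$. Uniformly in $\eps\ge0$,
\begin{align*}
u_1^\eps,u_2^\eps,u_3^\eps&\ \text{ are bounded in }\
 L^\infty(\tau,T;W^{1,\infty}(\Omega))\cap W^{2,1}_q(\Omega\times(\tau,T)),\\
v_1^\eps,v_2^\eps,\overline v_3&\ \text{ are bounded in }\
 L^\infty(\tau,T;W^{2,\infty}(\Omega)).
\end{align*}
This statement holds with $\tau=0$ if and only if
\begin{equation}\label{Trace}
u_{j0}\in W^{2-2/q,q}(\Omega)\quad\text{and}\quad
\partial_\nu u_{j0}=0\ \text{ on }\Gamma,\qquad j=1,2,3,
\end{equation}
and the bounds then depend on the norms in \eqref{Trace}.
\end{itemize}
\end{theorem}

\begin{remark}[Regularity at the initial time]\label{Rem.Reg}
In \cite[Theorem 2.2]{RTY}, the $W^{2,\infty}$-bounds and the regularity of
$\overline u$ are stated with $\tau=0$ under Assumption~\ref{Ass} alone. This
cannot be correct, because $\overline u\in W^{2,1}_q(Q_T)^3$ forces
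\eqref{Trace} (Lemma~\ref{Lem.Par}). Theorem~\ref{Thm.Lim} gives that theorem in
full for exactly those data for which it can hold, namely those satisfying
\eqref{Trace} for all $q>4$. For the remaining data it gives these regularity
assertions for $\tau>0$, and all other assertions unchanged.

The $W^{2,\infty}$-bound can also fail on its own. Suppose $0\in\Omega$, and let
$\psi$ be compactly supported in $\Omega$, smooth away from $0$, and equal to
$x_1x_2\log|\log|x||$ near $0$. Then $\Delta\psi$ is continuous, but
$\partial_1\partial_2\psi$ is unbounded. For $u_{10}=A_1\psi+c$ with a large
constant $c$, we have $v_1^\eps(t)\to\psi+c/\mu_1\notin W^{2,\infty}(\Omega)$
uniformly as $t\to0$. The argument in \cite{RTY} controls $\Delta v_j^\eps$
rather than the Hessian, and Part a) provides that bound for all data.
\end{remark}

The proof of convergence is quantitative. Write $\hu=u^\eps-\overline u$,
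$\hv=v^\eps-\overline v$ and $\rho_\eps:=\sqrt\eps\,\ein+\eps$.

\begin{theorem}[Convergence rates and the initial layer effect]\label{Thm.Rate}
Let $\eps>0$, $2\le q<\infty$, $i\in\{1,2,3\}$ and $j\in\{1,2\}$. Then
\begin{gather}
\|\hu_i\|_{L^\infty(0,T;L^q(\Omega))}+\|\hu_i\|_{L^2(0,T;H^1(\Omega))}
+\|\hv_j\|_{L^\infty(0,T;W^{2,q}(\Omega))}\le C_T\,\rho_\eps,\label{Rate1}\\
\|\hv_3(t)\|_{W^{2,q}(\Omega)}\le
C_T\big(e^{-\mu_3t/\eps}\ein^{2/q}+\rho_\eps\big),\qquad 0\le t\le T,
\label{Rate2}\\
\|\hu_i\|_{L^\infty(Q_T)}\le C_T\big(\sqrt{\eps\,\ein}+\eps\big).\label{Rate3}
\end{gather}
\end{theorem}

\begin{theorem}[Distance from trajectories to the critical manifold]
\label{Thm.Dist}
For $\eps>0$ and $0\le t\le T$,
\begin{equation}\label{Dist1}
\|z^\eps(t)-S_3(t/\eps)z_0\|_\infty\le C_T\min\{\eps,1\}.
\end{equation}
In particular, for $1\le q\le\infty$,
\begin{equation}\label{Dist2}
\|z^\eps(t)\|_q\le e^{-\mu_3t/\eps}\|z_0\|_q+C_T\min\{\eps,1\}.
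\end{equation}
\end{theorem}

Remark~\ref{Rem.Comp} checks that these estimates imply
\cite[Theorems 2.3 and 2.4]{RTY}.

\section{Global existence of classical solution}\label{Sec.Glob}

In this section $\eps\ge0$ is arbitrary, and we omit the superscript.

\begin{definition}
A classical solution on $[0,T)$ consists of non-negative functions
$u_i,v_i\in C(\Ob\times[0,T))\cap C^{2,1}(\Ob\times(0,T))$, $i=1,2,3$, that
satisfy \eqref{Sys}--\eqref{BC} pointwise. It is global if $T=\infty$.
\end{definition}

\subsection{Signal estimates and local solvability}

Testing the signal equations with $e_n$ shows that
\begin{equation}\label{Duh.v}
v_j=A_j^{-1}u_j\quad(j=1,2),\qquad
v_3(t)=S_3\Big(\frac t\eps\Big)v_{30}
+\frac1\eps\int_0^tS_3\Big(\frac{t-s}\eps\Big)u_3(s)\,ds,
\end{equation}
where the last formula is replaced by $v_3=A_3^{-1}u_3$ if $\eps=0$.

\begin{lemma}[Signal estimates]\label{Lem.Sig}
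Let $u\in C(\Ob\times[0,t])^3$, and define $v$ by \eqref{Duh.v}. For $j=1,2,3$,
with $C$ depending only on $\Omega$ and the coefficients,
\begin{align}
\|\Delta v_j\|_{L^2(Q_t)}&\le
C\big(\sqrt t\,\|A_3v_{30}\|_2+\|u_j\|_{L^2(Q_t)}\big),\label{Sig1}\\
\|v_j(t)\|_{W^{1,\infty}(\Omega)}&\le
C\big(\|A_3v_{30}\|_4+\sup_{s\le t}\|u_j(s)\|_4\big).\label{Sig2}
\end{align}
\end{lemma}

\begin{proof}
For the elliptic components, use \eqref{Ell} and
$W^{2,4}(\Omega)\hookrightarrow W^{1,\infty}(\Omega)$. By \eqref{S1}, the same
argument covers $S_3(t/\eps)v_{30}=A_3^{-1}S_3(t/\eps)A_3v_{30}$. It remains to
treat the integral term $\widetilde v$ in \eqref{Duh.v}.

Let $A_3e_n=\kappa_ne_n$. The function
$\kappa_n\langle\widetilde v,e_n\rangle$ is the convolution in time of
$\langle u_3,e_n\rangle$ with $(\kappa_n/\eps)e^{-\kappa_ns/\eps}$, a kernel of
mass $1$ on $(0,\infty)$. Young's inequality and Parseval's identity give
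$\|A_3\widetilde v\|_{L^2(Q_t)}\le\|u_3\|_{L^2(Q_t)}$, and \eqref{Sig1} follows.
Next, $\widetilde v(t)=\int_0^{t/\eps}S_3(s)u_3(t-\eps s)\,ds$. Thus \eqref{S1}
and \eqref{S2} yield
\[
\|\widetilde v(t)\|_4+\|\nabla\widetilde v(t)\|_\infty
\le C\sup_{s\le t}\|u_3(s)\|_4\int_0^\infty(1+s^{-3/4})e^{-\mu_3s}\,ds,
\]
which proves \eqref{Sig2}.
\end{proof}

With $\delta_i:=d_i/\lambda_i$, the density equations read
\begin{equation}\label{Eq.u}
\partial_tu_i+\delta_iA_iu_i=g_i:=\di F_i+h_i,\qquad
F_i:=u_i\nabla w_i,\qquad h_i:=f_i(u)+\delta_i\mu_iu_i .
\end{equation}
By \eqref{Sig2}, $F_i$ is bounded on compact time intervals. Testing with $e_n$
therefore gives
\begin{equation}\label{Duh.u}
u_i(t)=S_i(\delta_it)u_{i0}+\int_0^tS_i(\delta_i(t-s))g_i(s)\,ds .
\end{equation}
The contraction principle, applied to \eqref{Duh.u} in Appendix~\ref{App.Loc},
gives the following.

\begin{lemma}[Local solvability]\label{Lem.Loc}
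There is a unique maximal classical solution, defined on an interval $[0,\Tm)$.
If $\Tm<\infty$, then $u$ is unbounded on $Q_{\Tm}$.
\end{lemma}

\subsection{Energy estimate}

\begin{lemma}[$L^4$-estimate]\label{Lem.L4}
For $0<t<\min\{T,\Tm\}$ and $i=1,2,3$, we have $\|u_i(t)\|_4\le C_T$.
\end{lemma}

\begin{proof}
Integrating the density equations over $\Omega$ and using \eqref{Kin}, we find
\[
\frac d{dt}\intO u_i+\frac b2\intO u_i^2\le\frac{a^2}{2b}|\Omega| .
\]
Hence $\|u_i\|_{L^2(Q_t)}\le C_T$ for $i=1,2,3$, and \eqref{Sig1} gives
\begin{equation}\label{Lapw}
\int_0^t\|\Delta w_i(s)\|_2^2\,ds\le C_T .
\end{equation}
Now test the equation for $u_i$ with $4u_i^3$, and put $\phi=u_i^2$. The drift
contributes $-3\intO\nabla(u_i^4)\cdot\nabla w_i=3\intO\phi^2\Delta w_i$, so
\[
\frac d{dt}\|\phi\|_2^2+3d_i\|\nabla\phi\|_2^2
\le3\|\Delta w_i\|_2\|\phi\|_4^2+4a\|\phi\|_2^2 .
\]
By Ladyzhenskaya's inequality
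$\|\phi\|_4^2\le C\|\phi\|_2(\|\nabla\phi\|_2+\|\phi\|_2)$ and Young's
inequality,
\[
\frac d{dt}\|\phi\|_2^2\le C\big(1+\|\Delta w_i\|_2^2\big)\|\phi\|_2^2 .
\]
Gr\"onwall's inequality and \eqref{Lapw} complete the proof.
\end{proof}

\subsection{Smoothing effect, and global existence}

\begin{proof}[Proof of Theorem~\ref{Thm.Glob}]
Let $0<t<\min\{T,\Tm\}$. Lemma~\ref{Lem.L4} and \eqref{Sig2} give
$\|v_i(t)\|_{W^{1,\infty}(\Omega)}\le C_T$, and hence $\|F_i(t)\|_4\le C_T$.
Moreover, $h_i\le(a+\delta_i\mu_i)u_i-bu_i^2\le C$. Since $S_i$ preserves order,
\eqref{Duh.u}, \eqref{S1} and \eqref{S3} imply
\[
0\le u_i(t)\le\|u_{i0}\|_\infty+C\int_0^t(t-s)^{-3/4}\|F_i(s)\|_4\,ds+Ct\le C_T .
\]
Thus $\Tm=\infty$ by Lemma~\ref{Lem.Loc}. No constant depends on $\eps$, so
\eqref{Bound1} holds.
\end{proof}

\section{Rigorous analysis for fast signal diffusion limit}\label{Sec.Lim}

\subsection{Distance from trajectories to the critical manifold}

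\begin{proof}[Proof of Theorem~\ref{Thm.Dist}]
We drop the index $3$ and the superscript $\eps$, so that
\[
\partial_tu+\delta Au=g,\qquad\eps\partial_tv+Av=u,\qquad z=u-Av .
\]
By \eqref{Bound1}, $F$ and $h$ are bounded by $C_T$. Hence, for $\sigma>0$ and
$0<s\le T$, Lemma~\ref{Lem.Heat} gives
\begin{equation}\label{Sg}
\|S(\sigma)g(s)\|_\infty\le C_T(1+\sigma^{-1/2})e^{-\mu\sigma},\qquad
\|AS(\sigma)g(s)\|_\infty\le C_T(\sigma^{-1}+\sigma^{-3/2}).
\end{equation}
Put $\theta:=\eps\delta$ and
\begin{equation}\label{Defy}
y:=u-(1-\theta)Av=(1-\theta)z+\theta u .
\end{equation}
Then
\[
\eps\partial_ty+Ay=\eps\partial_tu+Au-(1-\theta)Au
=\eps(\partial_tu+\delta Au)=\eps g .
\]
We read this identity coefficient by coefficient in the basis $(e_n)$, where it
needs no further regularity. Indeed, the coefficients of $u$ and $v$ are
continuous on $[0,T]$ and $C^1$ on $(0,T]$, and
$\langle Av(t),e_n\rangle=\kappa_n\langle v(t),e_n\rangle$ for all $t\ge0$.
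Solving these scalar equations gives
$y(t)=S(t/\eps)y(0)+\int_0^tS((t-s)/\eps)g(s)\,ds$, that is,
\begin{equation}\label{Key}
(1-\theta)\big(z(t)-S(t/\eps)z_0\big)
=\int_0^tS\Big(\frac{t-s}\eps\Big)g(s)\,ds
-\theta\big(u(t)-S(t/\eps)u_{30}\big).
\end{equation}
By \eqref{Sg}, the integral is bounded by
$C_T\,\eps\int_0^\infty(1+\sigma^{-1/2})e^{-\mu\sigma}d\sigma$. By
\eqref{Bound1}, the last term is bounded by $C_T\,\eps$. If $\theta\le1/2$ or
$\theta\ge2$, then $\eps/|1-\theta|\le C\min\{\eps,1\}$, and \eqref{Dist1}
follows. This settles all small $\eps$.

In the remaining range $1/2<\theta<2$, the parameter $\eps$ is comparable to
$1$, and it suffices to bound $Av$. Inserting \eqref{Duh.u} into \eqref{Duh.v},
we get, again coefficient by coefficient,
\[
Av(t)=S(t/\eps)Av_{30}+K(t)u_{30}+\int_0^tK(t-s)g(s)\,ds,\qquad
K(t):=\frac1\eps\int_0^tAS\Big(\delta\sigma+\frac{t-\sigma}\eps\Big)d\sigma .
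\]
Here $1/\eps\le2\delta$, and the argument of $S$ in $K(t)$ is at least
$\delta t/2$. So \eqref{S4} and \eqref{Sg} give $\|K(t)u_{30}\|_\infty\le C$ and
$\|K(t-s)g(s)\|_\infty\le C_T(1+(t-s)^{-1/2})$. Therefore
$\|Av(t)\|_\infty\le C_T$, which proves \eqref{Dist1}. Finally, \eqref{Dist2}
follows from \eqref{S1}.
\end{proof}

\subsection{Passing to the limit}

Let $\widehat w_i$, $\widehat F_i$ and $\widehat h_i$ be the differences between
the quantities $w_i$, $F_i$, $h_i$ for $\eps>0$ and for $\eps=0$. Then
$\hu_i(0)=0$ and
\begin{gather}
\partial_t\hu_i+\delta_iA_i\hu_i=\di\widehat F_i+\widehat h_i,\qquad
\widehat F_i=\hu_i\nabla w_i^\eps+\overline u_i\nabla\widehat w_i,
\label{Diff.u}\\
\hv_j=A_j^{-1}\hu_j\quad(j=1,2),\qquad\hv_3=A_3^{-1}(\hu_3-z^\eps).
\label{Diff.v}
\end{gather}

\begin{lemma}[Stability estimate]\label{Lem.Stab}
Let $2\le q\le\infty$. Put $r=2$ if $q<\infty$, and $r=4$ if $q=\infty$. Then
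\[
N(t):=\sum_{i=1}^3\|\hu_i(t)\|_q\le C_T\big(\sqrt\eps\,\|z_0\|_r+\eps\big),
\qquad0\le t\le T .
\]
\end{lemma}

\begin{proof}
We have $r\le q$ and $W^{2,r}(\Omega)\hookrightarrow W^{1,q}(\Omega)$. Thus
\eqref{Diff.v} and \eqref{Ell} give
$\|\nabla\widehat w_i\|_q\le C(N+\|z^\eps\|_r)$. By \eqref{Bound1} and the local
Lipschitz continuity of the kinetics,
\begin{equation}\label{Fhat}
\|\widehat F_i\|_q+\|\widehat h_i\|_q\le C_T\big(N+\|z^\eps\|_r\big).
\end{equation}
Subtracting the formulas \eqref{Duh.u} and using \eqref{S1}, \eqref{S3} and
\eqref{Dist2}, we obtain
\[
N(t)\le C_T\int_0^t(t-s)^{-1/2}
\big(N(s)+e^{-\mu_3s/\eps}\|z_0\|_r+\eps\big)\,ds .
\]
Since $e^{-x}\le x^{-1/2}$ for $x>0$,
\begin{equation}\label{Layer}
\int_0^t(t-s)^{-1/2}e^{-\mu_3s/\eps}\,ds
\le\sqrt{\frac\eps{\mu_3}}\int_0^t\frac{ds}{\sqrt{s(t-s)}}
=\pi\sqrt{\frac\eps{\mu_3}} .
\end{equation}
For $\omega>0$, the finite number
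$N_\omega:=\sup_{t\le T}e^{-\omega t}N(t)$ therefore satisfies
\[
N_\omega\le C_T\sqrt{\pi/\omega}\,N_\omega
+C_T\big(\sqrt\eps\,\|z_0\|_r+\eps\big).
\]
Choose $\omega$ so that $C_T\sqrt{\pi/\omega}=1/2$.
\end{proof}

We also need the basic energy inequality. If
$\partial_t\phi+\delta_iA_i\phi=\di F+h$ with
$\partial_\nu\phi=F\cdot\nu=0$ on $\Gamma$, then testing with $\phi$ gives
\begin{equation}\label{Energy}
\|\phi\|_{L^2(0,T;H^1(\Omega))}
\le C\big(\|\phi(0)\|_2+\|F\|_{L^2(Q_T)}+\|h\|_{L^2(Q_T)}\big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{Thm.Lim}]
\emph{Part a.} The bound for $u_i^\eps$ follows from \eqref{Energy}, applied to
\eqref{Eq.u}, and from \eqref{Bound1}. The function $A_iv_i^\eps$ equals either
$u_i^\eps$ or $u_3^\eps-z^\eps$, so it is bounded by $C_T$ in view of
\eqref{Bound1} and \eqref{Dist2}. This bounds $\Delta v_i^\eps$ and, by
\eqref{Ell}, the $W^{2,q}$-norm of $v_i^\eps(t)$.

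\medskip
\emph{Part b.} Lemma~\ref{Lem.Stab} with $q=\infty$ gives $\hu\to0$ uniformly.
By \eqref{Dist2}, $z^\eps\to0$ in $L^q(Q_T)$ for $q<\infty$. Then \eqref{Diff.v}
and \eqref{Ell} give $\hv_i\to0$ in $L^q(0,T;W^{2,q}(\Omega))$.

\medskip
\emph{Part c.} The function $u_i^\eps$ solves the linear Neumann problem
\begin{equation}\label{Nondiv}
\partial_t\phi-d_i\Delta\phi-\nabla w_i^\eps\cdot\nabla\phi
=H:=u_i^\eps\Delta w_i^\eps+f_i(u^\eps).
\end{equation}
By Part a), the drift and $H$ are bounded uniformly in $\eps\ge0$. The function
$tu_i^\eps$ solves the same problem with source $tH+u_i^\eps$ and zero initial
value. Lemma~\ref{Lem.Par} thus bounds $tu_i^\eps$ in $W^{2,1}_q(Q_T)$, and it
bounds $u_i^\eps$ itself there if \eqref{Trace} holds. Since $q>4$, this space
embeds into $L^\infty(0,T;W^{1,\infty}(\Omega))$. The bounds for
$v_1^\eps$, $v_2^\eps$ and $\overline v_3$ now follow from the second estimate
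in \eqref{Ell}. The necessity of \eqref{Trace} is part of Lemma~\ref{Lem.Par}.
\end{proof}

\section{\texorpdfstring{$L^\infty$}{L-infinity}-in-time convergence rates}
\label{Sec.Rate}

\begin{proof}[Proof of Theorem~\ref{Thm.Rate}]
Since $\|z_0\|_\infty\le C$, we have $\|z_0\|_q\le C\ein^{2/q}$ for $q\ge2$.
Lemma~\ref{Lem.Stab} therefore gives \eqref{Rate3} and the first term of
\eqref{Rate1}. The estimates for $\hv_1$, $\hv_2$ and $\hv_3$ follow from that
term by \eqref{Diff.v}, \eqref{Ell} and \eqref{Dist2}. Finally, apply
\eqref{Energy} to \eqref{Diff.u}, and use \eqref{Fhat} with $q=2$ and
\eqref{Dist2}:
\[
\|\hu_i\|_{L^2(0,T;H^1(\Omega))}
\le C_T\big(\|\hu\|_{L^2(Q_T)}+\|z^\eps\|_{L^2(Q_T)}\big)\le C_T\,\rho_\eps .
\qedhere
\]
\end{proof}

\begin{remark}[Comparison with the earlier rates]\label{Rem.Comp}
For $2\le q<\infty$, put $R_q:=\eps^{1/q}(\ein^{2/q}+\eps^{1/q})$, so that
$R_2=\rho_\eps$. Up to constants, \cite[Theorems 2.3 and 2.4]{RTY} assert the
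following bounds.
\begin{itemize}
\item[(i)] $R_q$ for $\hu_i$ in $L^\infty(0,T;L^q)$ and for $\hv_1,\hv_2$ in
$L^\infty(0,T;W^{2,q})$, and $R_2$ for $\hu_i$ in $L^2(0,T;H^1)$.
\item[(ii)] $\ein+\eps$ for $\hv_3$ in $L^\infty(0,T;H^1)\cap L^2(0,T;H^2)$ and
for $z^\eps$ in $L^\infty(0,T;L^2)$.
\item[(iii)] For smoother data, $R_q+\eps^{1/q}\|z_0\|_{H^2}$ for $\hv_3$ in
$L^q(0,T;W^{2,q})$, for $z^\eps$ in $L^q(Q_T)$ and, if $q>4$, for $\hu_i$ in
$L^\infty(Q_T)$.
\end{itemize}
For $\eps\ge1$ these follow from the uniform bounds. Let $\eps\le1$. Since
$\ein\le C$, we have $\rho_\eps\le C\rho_\eps^{2/q}\le CR_q$, so \eqref{Rate1}
gives (i). Since $\rho_\eps\le\ein+\eps$, \eqref{Rate2} and \eqref{Dist2} give
(ii). Lastly, $\|e^{-\mu_3t/\eps}\|_{L^q(0,T)}\le C\eps^{1/q}$, and
$\sqrt{\eps\,\ein}+\eps\le CR_q$ for $q\ge4$. So \eqref{Rate2}, \eqref{Rate3}
and \eqref{Dist2} give (iii), without the term $\|z_0\|_{H^2}$ and without
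smoother data.
\end{remark}

\section{Further comments}\label{Sec.Com}

If \eqref{Trace} holds for some $q>4$, the initial layer does not slow down the
densities: $\|\hu\|_{L^\infty(Q_T)}\le C_T\,\eps$ whatever the size of $\ein$,
with $C_T$ now depending on the norms in \eqref{Trace}. Indeed, $z^\eps$ enters
$\widehat F_i$ only through $-\chi_i\overline u_i\nabla A_3^{-1}z^\eps$,
$i=1,2$. This field is tangential on $\Gamma$, and by Theorem~\ref{Thm.Lim} c)
its divergence is bounded by $C_T\|z^\eps\|_\infty$. Moving it to
$\widehat h_i$ in the proof of Lemma~\ref{Lem.Stab} replaces \eqref{Layer} by
$\int_0^te^{-\mu_3s/\eps}ds\le\eps/\mu_3$.

The proofs use neither the signs of the chemotactic coefficients nor the food
chain structure. They apply to any number of species with smooth kinetics
satisfying \eqref{Kin}, to arbitrary linear combinations $w_i$ of the signals,
and to any choice of signals with relaxation time $\eps$, as proposed in
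\cite[Section 7]{RTY}. Each parabolic signal then has its own pair $z^\eps$, $y$.

\appendix

\bigskip
\noindent{\bf\Large Appendices}

\section{Neumann heat semigroup}

Let $A=-\lambda\Delta+\mu$ with $\lambda,\mu>0$ and Neumann conditions, and let
$S(t)=e^{-tA}$. This semigroup is self-adjoint, preserves order, and is strongly
continuous on $C(\Ob)$. For a vector field $F$, define $S(t)\di F$ by
$\langle S(t)\di F,\phi\rangle=-\langle F,\nabla S(t)\phi\rangle$. This agrees
with the usual meaning if $F\in C^1(\Ob)^2$ and $F\cdot\nu=0$ on $\Gamma$.

\begin{lemma}\label{Lem.Heat}
For $1\le p\le q\le\infty$ and $t>0$,
\begin{align}
\|S(t)\phi\|_q&\le e^{-\mu t}\|\phi\|_q,\label{S1}\\
\|\nabla S(t)\phi\|_q&\le
Ct^{-\frac12-\frac1p+\frac1q}e^{-\mu t}\|\phi\|_p,\label{S2}\\
\|S(t)\di F\|_q&\le Ct^{-\frac12-\frac1p+\frac1q}e^{-\mu t}\|F\|_p,\label{S3}\\
\|AS(t)\phi\|_\infty&\le Ct^{-1}\|\phi\|_\infty,\qquad
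\|AS(t)\di F\|_\infty\le Ct^{-3/2}\|F\|_\infty .\label{S4}
\end{align}
\end{lemma}

\begin{proof}
Estimate \eqref{S1} is the contraction property of the heat flow, \eqref{S2} is
\cite[Lemma 1.3 (ii)]{Win} in dimension two, and \eqref{S3} is its dual. For
\eqref{S4}, write
$AS(t)\phi=\mu S(t)\phi-\lambda S(t/2)\di(\nabla S(t/2)\phi)$ and
$AS(t)\di F=AS(t/2)[S(t/2)\di F]$.
\end{proof}

The elliptic $L^q$ and Schauder estimates \cite{ADN} give, for $1<q<\infty$,
\begin{equation}\label{Ell}
\|A^{-1}\phi\|_{W^{2,q}(\Omega)}\le C\|\phi\|_q,\qquad
\|A^{-1}\phi\|_{W^{2,\infty}(\Omega)}\le C\|\phi\|_{W^{1,\infty}(\Omega)} .
\end{equation}

\section{Heat regularisation}

The following is classical linear theory; see
\cite[Chapter II, \S3 and Chapter IV, \S\S5, 9]{LSU} and
\cite[Theorem 2.1]{DHP}.

\begin{lemma}\label{Lem.Par}
Let $4<q<\infty$, $d>0$, $B\in L^\infty(Q_T)^2$ and $H\in L^q(Q_T)$. Let
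$\phi\in C([0,T];L^2(\Omega))\cap L^2(0,T;H^1(\Omega))$ be the weak solution of
\[
\partial_t\phi-d\Delta\phi-B\cdot\nabla\phi=H,\qquad
\partial_\nu\phi=0,\qquad\phi(0)=\phi_0 .
\]
Then $\phi\in W^{2,1}_q(Q_T)$ if and only if $\phi_0\in W^{2-2/q,q}(\Omega)$ and
$\partial_\nu\phi_0=0$. In that case $\phi$ and $\nabla\phi$ are H\"older
continuous on $\overline{Q_T}$, and
\[
\|\phi\|_{L^\infty(0,T;W^{1,\infty}(\Omega))}\le C\|\phi\|_{W^{2,1}_q(Q_T)}
\le C\big(\|H\|_{L^q(Q_T)}+\|\phi_0\|_{W^{2-2/q,q}(\Omega)}\big),
\]
with constants depending only on $q,d,T,\Omega$ and a bound for
$\|B\|_{L^\infty(Q_T)}$. If $B$, $H$ and $\phi$ are H\"older continuous on
$\Ob\times[\tau,T]$ for every $\tau>0$, then so are $\partial_t\phi$,
$\nabla\phi$ and $D^2\phi$.
\end{lemma}

\section{Local solvability}\label{App.Loc}

\begin{proof}[Proof of Lemma~\ref{Lem.Loc}]
Fix $\eps\ge0$ and $M>\max_i\|u_{i0}\|_\infty$, and write
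$[u]=\min\{\max\{u,0\},M\}$ componentwise. Given $u\in C(\Ob\times[0,T])^3$,
define $v$ by \eqref{Duh.v} with $[u]$ in place of $u$. Let $\Phi_i(u)$ be the
right-hand side of \eqref{Duh.u} with $F_i=[u_i]\nabla w_i$ and
$h_i=f_i([u])+\delta_i\mu_iu_i$. Then $\Phi$ maps $C(\Ob\times[0,T])^3$ into
itself. Applying \eqref{Sig2} to $v$ and to differences, and then \eqref{S1} and
\eqref{S3}, we get
\[
\|\Phi(u)(t)-\Phi(\widetilde u)(t)\|_\infty
\le C_{M,T}\int_0^t(t-s)^{-1/2}
\sup_{\sigma\le s}\|u(\sigma)-\widetilde u(\sigma)\|_\infty\,ds .
\]
So $\Phi$ is a contraction for the norm
$\sup_{t\le T}e^{-\omega t}\|u(t)\|_\infty$ if $\omega$ is large. As $T$ is
arbitrary, there is a unique fixed point $u^M$ on $[0,\infty)$.

Since $F_i$ and $h_i$ are bounded on $Q_T$, the function $u_i^M$ is a weak
solution of
$\partial_tu_i-d_i\Delta u_i=\di([u_i]\nabla w_i)+f_i([u])$ with zero flux. Both
$[u_i]$ and $f_i([u])$ vanish where $u_i\le0$. Testing with $\min\{u_i,0\}$ thus
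gives $u_i^M\ge0$, and $v\ge0$ by \eqref{Duh.v}.

Let $T_M\in(0,\infty]$ be the first time at which a component of $u^M$ reaches
$M$. Before $T_M$ the truncation is inactive, so $u^{M'}=u^M$ there for all
$M'>M$. This defines $u$ on $[0,\Tm)$ with $\Tm:=\sup_MT_M$, and $u$ is
unbounded if $\Tm<\infty$. On a compact time interval, any classical solution is
a fixed point of $\Phi$ for large $M$. This proves uniqueness.

It remains to see that the solution is classical. Let $T<\Tm$ and $4<q<\infty$.
By \eqref{Ell}, and by Lemma~\ref{Lem.Par} for $v_3$ if $\eps>0$, we have
$w_i\in L^q(0,T;W^{2,q}(\Omega))$. So $u_i$ is a weak solution of \eqref{Nondiv}
with bounded drift and $H\in L^q(Q_T)$. Lemma~\ref{Lem.Par}, applied to $tu_i$,
shows that $u_i$ is H\"older continuous for $t>0$. The signal equations then
give the same for $\nabla v_j$ and $\Delta v_j$. The last assertion of
Lemma~\ref{Lem.Par} yields $u_i\in C^{2,1}(\Ob\times(0,T])$, and likewise for
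$v_3$ if $\eps>0$. The elliptic components $A_j^{-1}u_j$ inherit this regularity.
\end{proof}

\end{document}
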